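# A Single-Layer Proof of the Secrecy Rate of Wiretap Channels with Non-Causal Encoder State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Cuff and Permuter used a superposition code to lower bound the semantic-security capacity of the state-dependent wiretap channel with non-causal channel state information at the encoder. We give a short, self-contained proof of their theorem in which no two-layer code is analyzed. Before any coding takes place, the distribution of the inner auxiliary sequence is replaced by the empirical distribution of a sample. The sample is just large enough to leave the state and the legitimate output statistically unaffected, and its size caps the eavesdropper's information. A single-layer code, built one message at a time, then attains the rate. The only lemma is ordinary soft covering, which is proved by a variance computation. The maximal error probability and the worst-case leakage are bounded directly, and both decay exponentially.

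## I. Introduction

Gelfand and Pinsker (GP) [1] found the capacity of a state-dependent (SD) channel whose encoder has non-causal channel state information (CSI). Wyner [2] and Csiszár and Körner [3] found the secrecy-capacity of the wiretap channel (WTC). The SD-WTC with non-causal encoder CSI combines the two models. Its encoder must match the transmission to the state while keeping the message from an eavesdropper.

Chen and Han Vinck [4] treated this channel with a single-layer code, in which each message owns enough codewords both to match the state and to confuse the eavesdropper. Chia and El Gamal [5] showed that this rate can be exceeded. Prabhakaran *et al.* [6] used a superposition code whose inner layer is independent of the state. Goldfeld, Cuff and Permuter [7] allowed both layers to depend on the state, and obtained the bound that is the subject of this paper.

The proof in [7] rests on a soft-covering lemma (SCL) for superposition codebooks, a second, conditional SCL, and joint decoding of the two layers. Later treatments keep this architecture. Bunin *et al.* [8] added a secret key, Anshu, Hayashi and Warsi [9] gave a one-shot version for quantum channels, and Han and Sasaki [10] gave an elementary proof of the superposition SCL.

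In this paper we show that the bound of [7] is what a *single-layer* code achieves once its input distribution has been thinned. We replace the distribution of the inner auxiliary sequence by the empirical distribution of about $2^{nR_1}$ samples, with $R_1$ slightly above both $I(U;S)$ and $I(U;Y)$. Neither the state nor the legitimate output notices the change. The eavesdropper, however, can now learn at most $nR_1$ bits about the inner sequence, because there is no more to learn. This cap is a one-line inequality, and after it the inner layer plays no further role.

As in [7], we require a vanishing maximal error probability and semantic security (SS) [11], that is, vanishing unnormalized leakage for every message distribution. We select the messages greedily, in the manner of Feinstein [12], so each message meets both requirements when it is added and none has to be expurgated.

Section II contains the notation and the one lemma. Section III states the problem and the theorem, and Section IV relates the argument to earlier proofs. Section V proves the coding statement, and Section VI concludes. The lemma and the cardinality bounds are proved in the appendices.

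## II. Notations and Preliminaries

All alphabets are finite, logarithms are to base 2, and $h$ is the binary entropy function. Boldface letters are sequences of length $n$. For a probability mass function (PMF) $q$, subscripts indicate marginals, $q(\mathcal E)$ is the probability of an event $\mathcal E$, and $q^n$ is the $n$-fold product. An *atom* is a point of positive probability.

Total variation is $\|q-r\|=\frac12\sum_w|q(w)-r(w)|$. It bounds $|q(\mathcal E)-r(\mathcal E)|$, does not increase under marginalization, and is unchanged when both PMFs are extended by the same conditional PMF. There is a coupling of $q$ and $r$ whose components differ with probability $\|q-r\|$.

We also use three textbook results.

- **Hoeffding's inequality [13].** A sum of $n$ independent variables in $[-L,L]$ exceeds its mean by $t>0$ or more with probability at most $e^{-t^2/(2nL^2)}$. The same bound holds for the lower tail.
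- **Fano's inequality [14].** If $W,\tilde W$ take values in $\mathcal W$ and $\mathbb P(W\ne\tilde W)\le\epsilon\le\frac12$, then $H(W|\tilde W)\le h(\epsilon)+\epsilon\log|\mathcal W|$.
- **Carathéodory's theorem.** A convex combination of points of $\mathbb R^d$ is a convex combination of at most $d+1$ of them.

The proof applies the following operation twice.

**Definition 1 (Sample of a PMF).** Let $q$ be the PMF of a tuple of random variables, let $A$ be a sub-tuple, and draw $A_1,\dots,A_N$ i.i.d. from $q_A$. The random PMF
$$\hat q\triangleq\frac1N\sum_{i=1}^N q(\,\cdot\,|A=A_i)\tag{1}$$
of the whole tuple is an *$(A,N)$-sample* of $q$.

Three properties follow at once from (1).

- **(P1)** $\mathbb E\,\hat q(\mathcal E)=q(\mathcal E)$ for every fixed event $\mathcal E$.
- **(P2)** $\hat q_A$ has at most $N$ atoms, each of probability at least $1/N$.
- **(P3)** Every atom of $\hat q$ is an atom of $q$. Conditional PMFs given $A$, or given any sub-tuple containing $A$, are the same under $\hat q$ as under $q$, wherever the former are defined.

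**Lemma 1 (Soft Covering).** *Let $\hat q$ be an $(A,N)$-sample of $q$, let $W$ be a sub-tuple, let $r$ be any PMF on the alphabet of $W$, and let $\eta>0$. Suppose that $q(w|a)\le\eta^2N\,r(w)$ at every atom of $q$ in an event $\mathcal T$. Then*
$$\mathbb E\,\|\hat q_W-q_W\|\le q(\mathcal T^c)+\frac\eta2.\tag{2}$$

The proof is in Appendix A. This is the ordinary SCL [15], [16], in the form of Hayashi [17, Lemma 2], with a free reference PMF $r$ in place of $q_W$.

## III. The Wiretap Channel with Non-Causal Encoder CSI

### A. Problem Setup

The channel is specified by a state distribution $p_S$ and a transition probability $p_{Y,Z|X,S}$. The encoder sees the entire state sequence $\mathbf S\sim p_S^n$, which is independent of the message, and sends $\mathbf X$. The receiver observes $\mathbf Y$ and the eavesdropper observes $\mathbf Z$.

**Definition 2 (Code).** An $(n,R)$-code $c_n$ consists of a message set $\mathcal M_n=\{1,\dots,\lfloor2^{nR}\rfloor\}$, a stochastic encoder $f_n(\mathbf x|m,\mathbf s)$, and a decoder $\phi_n:\mathcal Y^n\to\mathcal M_n\cup\{0\}$, where $0$ signals an error. Sending $m$ induces the PMF
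$$P^{(m)}(\mathbf s,\mathbf x,\mathbf y,\mathbf z)=p_S^n(\mathbf s)\,f_n(\mathbf x|m,\mathbf s)\,p^n_{Y,Z|X,S}(\mathbf y,\mathbf z|\mathbf x,\mathbf s).\tag{3}$$

**Definition 3 (Maximal Error Probability and SS Metric).** The performance of $c_n$ is measured by
$$e(c_n)\triangleq\max_{m\in\mathcal M_n}P^{(m)}\big(\phi_n(\mathbf Y)\ne m\big),\qquad \ell_{\mathsf{Sem}}(c_n)\triangleq\max_{p_M}I(M;\mathbf Z),$$
where $p_M$ ranges over all PMFs on $\mathcal M_n$.

**Definition 4 (SS-Capacity).** A rate $R\ge0$ is achievable if there are $(n,R)$-codes for which $e(c_n)$ and $\ell_{\mathsf{Sem}}(c_n)$ tend to zero as $n\to\infty$. The supremum of such rates is $C_{\mathsf{Sem}}$.

### B. Main Result

For finite alphabets $\mathcal U,\mathcal V$ and a conditional PMF $p_{U,V,X|S}$, let $p\triangleq p_S\,p_{U,V,X|S}\,p_{Y,Z|X,S}$. With all information terms computed under $p$, define
$$R_{\mathsf A}(p)\triangleq\min\big\{I(V;Y|U)-I(V;Z|U),\ I(U,V;Y)-I(U,V;S)\big\},\tag{4}$$
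$$R^\star(p)\triangleq I(U,V;Y)-\max\Big\{I(U,V;S),\ \max\{I(U;S),I(U;Y)\}+I(V;Z|U)\Big\}.\tag{5}$$
By the chain rule, $R^\star(p)=R_{\mathsf A}(p)$ whenever $I(U;Y)\ge I(U;S)$.

**Theorem 1 (SS-Capacity Lower Bound [7]).** *For every $p_{U,V,X|S}$ and every $0\le R<R^\star(p)$, there are $\beta>0$ and $(n,R)$-codes such that, for all large $n$,*
$$\max\big\{e(c_n),\ \ell_{\mathsf{Sem}}(c_n)\big\}\le2^{-n\beta}.\tag{6}$$
*Consequently,*
$$C_{\mathsf{Sem}}\ge R_{\mathsf A}\triangleq\max_{p_{U,V,X|S}:\ I(U;Y)\ge I(U;S)}R_{\mathsf A}(p).\tag{7}$$
*The maximum is attained with $|\mathcal U|\le|\mathcal S||\mathcal X|+3$ and $|\mathcal V|\le|\mathcal S||\mathcal X|+2$.*

Section V proves (6), and Appendix B proves the last sentence. Since rate zero is trivially achievable, (7) follows.

**Remark 1 (Relation to the Original Statement).** Inequality (7) is [7, Theorem 1]. The alphabet sizes allowed there are $|\mathcal S||\mathcal X|+5$ and $|\mathcal S|^2|\mathcal X|^2+5|\mathcal S||\mathcal X|+3$, so the bounds above imply them. The rate $R^\star(p)$ is a rearrangement of the three-term alternative formula in [7, Proposition 1], which is thus achieved directly.

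**Remark 2 (Interpretation of the Rate).** The single-layer code of [4], with the pair $(U,V)$ as its auxiliary, has rate
$$I(U,V;Y)-\max\big\{I(U,V;S),\ I(U;Z)+I(V;Z|U)\big\}.\tag{8}$$
Formula (5) is (8) with $I(U;Z)$ replaced by $\max\{I(U;S),I(U;Y)\}$. The proof makes exactly this replacement. The inner maximum in (5) gives the size of a first sample, which thins the input distribution. The outer maximum gives the size of a second sample, which is the list of codewords of one message.

## IV. Comparison to Previous Proofs

### A. The Superposition Proofs

The table compares the steps of [7] with those of Section V.

| Task | Proof in [7] | Present proof |
|---|---|---|
| Matching the state | SCL for superposition codebooks | Lemma 1 |
| Hiding the message | SCL conditioned on the inner codeword | Lemma 1 and inequality (13) |
| Decoding | Joint typicality of three indices, with separate inner and outer error events | One likelihood-ratio threshold |
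| Worst-case message | Selection lemma, then expurgation | Holds by construction |
| Rate | Fourier–Motzkin elimination | Read off from (5) |

The longest part of [7] proves a doubly-exponential version of the superposition SCL, although only its consequence in expectation is needed for the theorem. That part can be shortened using [9] or [10], but the rest of the middle column is unaffected. The proof in [9] also has two-layer and conditional covering lemmas and a decoder with two tests, and it treats a uniform message. The proof in [8] avoids expurgation for secrecy by means of two strong SCLs.

What removes the two-layer statements is the choice $R_1>I(U;Y)$, together with fixing the inner sample before the code is built. The rate constraints of [7] permit such an $R_1$, but the analysis there does not exploit it. With this choice the legitimate output looks like $p_Y^n$, so the decoder can ignore the fact that many codewords share an inner sequence. The cost is one more application of Lemma 1.

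### B. Origin of the Ingredients

The rate formula, and the idea of conceding the inner sequence to the eavesdropper, are from [7]. Obtaining secrecy from soft covering is standard; see [17], [18]. The greedy construction is Feinstein's [12], and maximal codes have long been used in secrecy problems [14]. The encoder (18) is the likelihood encoder [19], [20], which [7] also uses. The same inversion turns wiretap codes into GP codes in [21]. Bounding mutual information by coupling and Fano's inequality follows Zhang [22].

The contribution here is the reduction to a single-layer code by thinning the input distribution, which to our knowledge is new for this problem, and the short proof that results.

## V. Proof of Theorem 1

Fix $p_{U,V,X|S}$ and $0\le R<R^\star(p)$. Set $\Delta\triangleq\frac13\big(R^\star(p)-R\big)$ and
$$R_1\triangleq\max\{I(U;S),I(U;Y)\}+\Delta,\qquad R_2\triangleq\max\{I(U,V;S),\ R_1+I(V;Z|U)\}+\Delta.\tag{9}$$
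By (5), $R+R_2\le I(U,V;Y)-\Delta$. Let $N_j\triangleq\lceil2^{nR_j}\rceil$ for $j=1,2$, let $K\triangleq|\mathcal M_n|$, and let $\eta\triangleq2^{-n\gamma}$, where $\gamma>0$ is chosen next.

**Typical Set $\mathcal T$:** Let $\mathcal T$ be the set of atoms $(\mathbf u,\mathbf v,\mathbf s,\mathbf x,\mathbf y,\mathbf z)$ of $p^n$ that satisfy
$$p^n(\mathbf s|\mathbf u)\le\eta^2N_1\,p^n(\mathbf s),\tag{10a}$$
$$p^n(\mathbf y|\mathbf u)\le\eta^2N_1\,p^n(\mathbf y),\tag{10b}$$
$$p^n(\mathbf s|\mathbf u,\mathbf v)\le\eta^2N_2\,p^n(\mathbf s),\tag{10c}$$
$$p^n(\mathbf z|\mathbf u,\mathbf v)\le\eta^2(N_2/N_1)\,p^n(\mathbf z|\mathbf u),\tag{10d}$$
$$p^n(\mathbf y|\mathbf u,\mathbf v)\ge\eta^{-1}KN_2\,p^n(\mathbf y).\tag{10e}$$

Under $p^n$, the five log-likelihood ratios are sums of $n$ i.i.d. terms in some interval $[-L,L]$, with $L>0$ depending only on $p$. The terms have means $I(U;S)$, $I(U;Y)$, $I(U,V;S)$, $I(V;Z|U)$ and $I(U,V;Y)$, respectively. Take $\gamma\triangleq\min\{\Delta/4,\ \Delta^2/(64L^2)\}$. By the choice of rates, any violation of (10) requires a sum to deviate from its mean by at least $n\Delta/2-1$, where the $1$ accounts for rounding. This is at least $n\Delta/4$ for large $n$, so Hoeffding's inequality gives
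$$p^n(\mathcal T^c)\le5\eta^2\le\eta.\tag{11}$$
From now on $n$ is large enough that (11) holds and $8\eta\le\frac12$.

**Input Distribution $q$:** Let $q$ be a $(\mathbf U,N_1)$-sample of $p^n$. By Lemma 1 with (10a), (10b) and (11), each of $\|q_{\mathbf S}-p_S^n\|$ and $\|q_{\mathbf Y}-p_Y^n\|$ has expectation at most $3\eta/2$. By (P1), $\mathbb E\,q(\mathcal T^c)\le\eta$. Hence some realization satisfies
$$\|q_{\mathbf S}-p_S^n\|+\|q_{\mathbf Y}-p_Y^n\|+3\,q(\mathcal T^c)\le6\eta.\tag{12}$$
Fix this $q$ for the rest of the proof.

At every atom of $q$, (P2) and (P3) give $q(\mathbf z)\ge q(\mathbf u)\,p^n(\mathbf z|\mathbf u)\ge p^n(\mathbf z|\mathbf u)/N_1$. By (10d), the atoms of $q$ in $\mathcal T$ therefore satisfy
$$q(\mathbf z|\mathbf u,\mathbf v)=p^n(\mathbf z|\mathbf u,\mathbf v)\le\eta^2N_2\,q(\mathbf z).\tag{13}$$
This is the cap on the eavesdropper's information. From here on, $(\mathbf U,\mathbf V)$ is treated as one variable.

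**Codebook:** For $m=1,\dots,K$ in turn, we choose a PMF $Q^{(m)}$ and a set $\mathcal D_m\subseteq\mathcal Y^n$ with $p_Y^n(\mathcal D_m)\le\eta/K$. Suppose that this has been done for all messages before $m$. Then $\mathcal B_m\triangleq\bigcup_{m'<m}\mathcal D_{m'}$ is a fixed set with $p_Y^n(\mathcal B_m)\le\eta$.

Let $Q$ be a $\big((\mathbf U,\mathbf V),N_2\big)$-sample of $q$, and put
$$\mathcal D\triangleq\big\{\mathbf y:\ \text{(10e) holds for some atom }(\mathbf u,\mathbf v)\text{ of }Q_{\mathbf U,\mathbf V}\big\}.\tag{14}$$
For a given $(\mathbf u,\mathbf v)$, summing (10e) over the $\mathbf y$ that satisfy it shows that they have $p_Y^n$-probability at most $\eta/(KN_2)$. Thus, by (P2), every realization has
$$p_Y^n(\mathcal D)\le\eta/K.\tag{15}$$
Averaging over $Q$, we have
$$\mathbb E\,\|Q_{\mathbf S}-p_S^n\|\overset{(a)}{\le}q(\mathcal T^c)+\frac\eta2+\|q_{\mathbf S}-p_S^n\|,\tag{16a}$$
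$$\mathbb E\,\|Q_{\mathbf Z}-q_{\mathbf Z}\|\overset{(b)}{\le}q(\mathcal T^c)+\frac\eta2,\tag{16b}$$
$$\mathbb E\,Q\big(\mathbf Y\notin\mathcal D\setminus\mathcal B_m\big)\overset{(c)}{\le}\mathbb E\big[Q(\mathcal T^c)+Q_{\mathbf Y}(\mathcal B_m)\big]\overset{(d)}{\le}q(\mathcal T^c)+\eta+\|q_{\mathbf Y}-p_Y^n\|,\tag{16c}$$
where:

(a) is Lemma 1 with $r=p_S^n$, followed by the triangle inequality; the lemma applies by (10c), since $q(\mathbf s|\mathbf u,\mathbf v)=p^n(\mathbf s|\mathbf u,\mathbf v)$ by (P3);

(b) is Lemma 1 with $r=q_{\mathbf Z}$, which applies by (13);

(c) holds because every atom of $Q$ in $\mathcal T$ has $\mathbf y\in\mathcal D$;

(d) uses (P1) and $q_{\mathbf Y}(\mathcal B_m)\le p_Y^n(\mathcal B_m)+\|q_{\mathbf Y}-p_Y^n\|$.

By (12), the right-hand sides of (16) add up to at most $8\eta$. So there is a realization $(Q^{(m)},\mathcal D_m)$ of $(Q,\mathcal D)$ with
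$$\big\|Q^{(m)}_{\mathbf S}-p_S^n\big\|+\big\|Q^{(m)}_{\mathbf Z}-q_{\mathbf Z}\big\|+Q^{(m)}\big(\mathbf Y\notin\mathcal D_m\setminus\mathcal B_m\big)\le8\eta.\tag{17}$$
In view of (15), the construction continues through $m=K$.

**Encoder $f_n$ and Decoder $\phi_n$:** Set
$$f_n(\mathbf x|m,\mathbf s)\triangleq Q^{(m)}(\mathbf x|\mathbf s),\tag{18}$$
with an arbitrary PMF when $Q^{(m)}(\mathbf s)=0$. The decoder outputs the smallest $m$ with $\mathbf y\in\mathcal D_m$, and outputs $0$ if there is none. It therefore outputs $m$ exactly on $\mathcal D_m\setminus\mathcal B_m$.

By (P3), $Q^{(m)}$ is a mixture of the PMFs $p^n(\,\cdot\,|\mathbf u,\mathbf v)$. Under each of them, $(\mathbf Y,\mathbf Z)$ is obtained from $(\mathbf X,\mathbf S)$ through the true channel. The $(\mathbf S,\mathbf X,\mathbf Y,\mathbf Z)$-marginal of $Q^{(m)}$ is thus (3) with $Q^{(m)}_{\mathbf S}$ in place of $p_S^n$, and
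$$\big\|P^{(m)}-Q^{(m)}_{\mathbf S,\mathbf X,\mathbf Y,\mathbf Z}\big\|=\big\|p_S^n-Q^{(m)}_{\mathbf S}\big\|.\tag{19}$$

**Error Probability Analysis:** By (19) and (17), every message $m$ satisfies
$$P^{(m)}\big(\phi_n(\mathbf Y)\ne m\big)\le\big\|p_S^n-Q^{(m)}_{\mathbf S}\big\|+Q^{(m)}\big(\mathbf Y\notin\mathcal D_m\setminus\mathcal B_m\big)\le8\eta.\tag{20}$$

**Security Analysis:** In the same way, every message $m$ satisfies
$$\big\|P^{(m)}_{\mathbf Z}-q_{\mathbf Z}\big\|\le\big\|p_S^n-Q^{(m)}_{\mathbf S}\big\|+\big\|Q^{(m)}_{\mathbf Z}-q_{\mathbf Z}\big\|\le8\eta.\tag{21}$$
Let $M$ have any distribution. Given $M=m$, couple $\mathbf Z$ with a sequence $\tilde{\mathbf Z}\sim q_{\mathbf Z}$ so that the two differ with probability at most $8\eta$. Since $q_{\mathbf Z}$ does not depend on $m$, the sequence $\tilde{\mathbf Z}$ is independent of $M$. Fano's inequality now gives
$$I(M;\mathbf Z)\le I(M;\mathbf Z,\tilde{\mathbf Z})=I(M;\mathbf Z|\tilde{\mathbf Z})\le H(\mathbf Z|\tilde{\mathbf Z})\le h(8\eta)+8\eta\,n\log|\mathcal Z|.\tag{22}$$

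The bounds in (20) and (22) are $O(n2^{-n\gamma})$, uniformly in $m$ and $p_M$. This proves (6) for every $0<\beta<\gamma$. $\blacksquare$

## VI. Summary and Concluding Remarks

The bound of [7] follows from two applications of one sampling operation. The first is made once and preserves the distributions of $\mathbf S$ and $\mathbf Y$. The second is made for each message and preserves the distributions of $\mathbf S$ and $\mathbf Z$. Each of the five information terms in (5) corresponds to one line of (10).

Memorylessness was used only to establish (11). The construction therefore also gives a one-shot statement: whenever the set defined by (10) has probability at least $1-\eta$, there is a code with $K$ messages that satisfies (20) and (21). The argument does not yield the doubly-exponential SCL of [7], which is of separate interest and is not part of the theorem.

## Appendix A: Proof of Lemma 1

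Write $q(w|a)=g(w|a)+b(w|a)$, where $g(w|a)=q(w|a)$ if $q(w|a)\le\eta^2Nr(w)$, and $g(w|a)=0$ otherwise. Then
$$\hat q_W(w)-q_W(w)=\frac1N\sum_{i=1}^N\big[g(w|A_i)-\mathbb E\,g(w|A_i)\big]+\frac1N\sum_{i=1}^N\big[b(w|A_i)-\mathbb E\,b(w|A_i)\big].$$
The first average has mean zero and variance at most $\frac1N\mathbb E\big[g(w|A_1)^2\big]\le\eta^2r(w)q_W(w)$. The second has expected absolute value at most $2\,\mathbb E\,b(w|A_1)$. Summing over $w$ gives
$$2\,\mathbb E\,\|\hat q_W-q_W\|\le\eta\sum_w\sqrt{r(w)q_W(w)}+2\sum_w\mathbb E\,b(w|A_1).$$
The first sum is at most $1$ by the Cauchy–Schwarz inequality. The second sum is the $q$-probability that $q(W|A)>\eta^2Nr(W)$, which is at most $q(\mathcal T^c)$. $\blacksquare$

## Appendix B: Proof of the Cardinality Bounds

This is the usual support argument, whose details are omitted in [7]. Let $k\triangleq|\mathcal S||\mathcal X|$. The objective and the constraint in (7) are determined by
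$$I(V;Y|U)-I(V;Z|U)=\big[H(Y|U)-H(Z|U)\big]-\big[H(Y|U,V)-H(Z|U,V)\big],$$
$$I(U,V;Y)-I(U,V;S)=H(Y)-H(S)+\big[H(S|U,V)-H(Y|U,V)\big],$$
$$I(U;Y)-I(U;S)=H(Y)-H(S)+\big[H(S|U)-H(Y|U)\big].$$
We reduce both alphabets while preserving these three quantities and $p_{S,X}$. The latter fixes $p_S$, $H(S)$ and $H(Y)$.

**The alphabet of $U$:** To each atom $u$ assign the point of $\mathbb R^{k+2}$ made up of $k-1$ entries of $p_{S,X|U=u}$ and the three numbers
$$I(V;Y|U=u)-I(V;Z|U=u),\qquad H(S|V,U=u)-H(Y|V,U=u),\qquad H(S|U=u)-H(Y|U=u).$$
By Carathéodory's theorem, some PMF with at most $k+3$ atoms gives these points the same mean as $p_U$ does. Substitute it for $p_U$, keeping $p_{V,S,X|U}$. This preserves $p_{S,X}$ and the three quantities.

**The alphabet of $V$:** Fix a remaining $u$. To each atom $v$ of $p_{V|U=u}$ assign the point of $\mathbb R^{k+1}$ made up of $k-1$ entries of $p_{S,X|U=u,V=v}$ and the two numbers
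$$H(Y|U=u,V=v)-H(Z|U=u,V=v),\qquad H(S|U=u,V=v)-H(Y|U=u,V=v).$$
Replace $p_{V|U=u}$ by a PMF with at most $k+2$ atoms that gives these points the same mean, keeping $p_{S,X|U,V}$. Doing so for every $u$ preserves $p_{S,X|U}$, and hence every entropy conditioned on $U$ alone. It also preserves the two differences conditioned on $(U,V)$.

Finally, for each $u$ separately, relabel the surviving values of $V$ by elements of $\{1,\dots,k+2\}$. This is a one-to-one change of $(U,V)$ that fixes $U$, so it alters none of the three quantities.

For these alphabets, the feasible set in (7) is compact and contains the choices with constant $U$. Since $R_{\mathsf A}(p)$ is continuous, the maximum is attained. $\blacksquare$
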